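\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\veca}{\boldsymbol{a}}
\newcommand{\vecb}{\boldsymbol{b}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Exceptional parameters of piecewise contractions]{Exceptional parameters of piecewise affine contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0=a_0<a_1<\cdots<a_k=1$, let $b_1,\ldots,b_k$ be real numbers and, for $0<\lambda<1$, let $f_\lambda$ be the map of $[0,1)$ given by $\lambda x+b_i\pmod 1$ on $[a_{i-1},a_i)$. Under an independence hypothesis on the $a_i$ and $b_j$, Gaiv\~ao and Nogueira showed that the slopes for which $f_\lambda$ is not asymptotically periodic form a set of zero Hausdorff dimension. We remove the hypothesis and find the optimal bound: for every $k$ this set has logarithmic Hausdorff dimension at most $2$, and an integral test decides for which gauges it is always null. The set of all exceptional parameters has Hausdorff dimension exactly $2k-1$. We also prove that every $\omega$-limit set of a piecewise affine contraction with algebraic parameters is finite.
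\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Let $I=[0,1)$ and $k\in\Nn=\{1,2,\ldots\}$. Let $A^{(k)}$ be the set of tuples $\veca=(a_0,\ldots,a_{k-1})$ with $0=a_0<\cdots<a_{k-1}<1$, seen as an open subset of $\Rr^{k-1}$, and put $a_k=1$. To $\veca\in A^{(k)}$, $\vecb\in\Rr^k$ and $0<\lambda<1$ we attach the \textit{piecewise $\lambda$-affine map} $f_{\veca,\vecb,\lambda}\colon I\to I$,
$$
f_{\veca,\vecb,\lambda}(x)=\lambda x+b_i\pmod 1,\qquad x\in[a_{i-1},a_i).
$$
A map is \textit{asymptotically periodic} if it has finitely many periodic orbits and the $\omega$-limit set of each point is one of them. We study the exceptional set
$$
\mathfrak{E}^{(k)}=\{(\veca,\vecb,\lambda)\colon f_{\veca,\vecb,\lambda}\text{ is not asymptotically periodic}\}\subset\Rr^{2k}
$$
and its sections $\mathfrak{E}^{(k)}_{\veca,\vecb}=\{\lambda\colon(\veca,\vecb,\lambda)\in\mathfrak{E}^{(k)}\}$.

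Gaiv\~ao and Nogueira \cite[Theorem 5]{GN22} proved that $\dim_H\mathfrak{E}^{(k)}_{\veca,\vecb}=0$ provided that no difference $a_i-b_j$ is an integer. Finer results are available for the contracted rotations $x\mapsto\lambda x+b\pmod 1$. For fixed $\lambda$, Janson and \"Oberg \cite{JO19,JO26} showed that the values of $b$ with irrational rotation number form a set of \textit{logarithmic dimension} $2$, this being the critical exponent $s$ for the gauges $|\log r|^{-s}$, and that the measure vanishes at $s=2$; see also \cite[Appendix]{BZ04}. Their work rests on an explicit formula for $b$ in terms of the rotation number. A general map $f_{\veca,\vecb,\lambda}$ has no rotation number and need not be injective. We show that the critical exponent is nevertheless $2$ for every $k$.

\begin{defn}
A non-decreasing function $g\colon[1,\infty)\to[1,\infty)$ is \textit{admissible} if $g(x)/x^2$ is non-increasing and tends to $0$. We denote by $\mathcal{H}_g$ the Hausdorff measure with gauge
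$$
h_g(r)=\frac{g(|\log r|)}{|\log r|^2},\qquad 0<r\le\exp(-1).
$$
We call $g$ \textit{divergent} or \textit{convergent} according to the nature of
$$
\int_1^\infty\frac{dx}{x\,g(x)}.
$$
\end{defn}

The principal result of the paper reads as follows.

\begin{theorem}\label{th:main}
Let $k\in\Nn$.
\begin{enumerate}
\item[(i)] If $g$ is admissible and divergent, then $\mathcal{H}_g(\mathfrak{E}^{(k)}_{\veca,\vecb})=0$ for every $\veca\in A^{(k)}$ and every $\vecb\in\Rr^k$.
\item[(ii)] There is a non-empty open set of pairs $(\veca,\vecb)$ for which $\mathcal{H}_g(\mathfrak{E}^{(k)}_{\veca,\vecb})=\infty$ whenever $g$ is admissible and convergent.
\end{enumerate}
\end{theorem}

Thus $\mathfrak{E}^{(k)}_{\veca,\vecb}$ always has logarithmic dimension at most $2$, and no generic hypothesis can lower this bound. More precisely, the gauge $(\log|\log r|)^s/|\log r|^2$ gives measure zero to all the sections if, and only if, $s\le1$.

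By \cite[Corollary 6]{GN22}, the whole set $\mathfrak{E}^{(k)}$ is Lebesgue null and has dimension at least $k$. We compute this dimension.

\begin{theorem}\label{th:dim}
For every $k\in\Nn$, $\dim_H\mathfrak{E}^{(k)}=2k-1$.
\end{theorem}

The method is not limited to affine maps. Let $S=\{s_1<\cdots<s_{N-1}\}$ be a finite set of \textit{singular points}, which cuts $\Rr$ into the intervals
$$
I_1=(-\infty,s_1),\quad I_2=[s_1,s_2),\quad\ldots,\quad I_N=[s_{N-1},\infty).
$$
Let $\varphi_1,\ldots,\varphi_N\colon\Rr\to\Rr$ be $\kappa$-Lipschitz, with $\kappa<1$. The map $f$ which equals $\varphi_i$ on $I_i$ is a \textit{piecewise contraction}, and the $\varphi_i$ are its \textit{branches}. The \textit{itinerary} of $x$ is the sequence $(i_n)_{n\ge0}$ such that $f^n(x)\in I_{i_n}$.

\begin{theorem}\label{th:shift}
Let $f_\delta$ be the piecewise contraction with branches $\varphi_1,\ldots,\varphi_N$ and singular set $S+\delta$. If $g$ is admissible and divergent, then
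$$
\mathcal{H}_g(\{\delta\in\Rr\colon f_\delta\text{ is not asymptotically periodic}\})=0.
$$
\end{theorem}

This set was known to be Lebesgue null \cite[Theorem 1.4]{NPR18} and, for injective branches, to have zero Hausdorff dimension \cite{G22}.

Our last theorem concerns the arithmetic nature of the exceptional parameters. Laurent and Nogueira \cite{LN18} proved that a contracted rotation with algebraic parameters has a rational rotation number, and they treated maps with two branches of different slopes in \cite{LN21}; see also \cite{LOW23}. Those results use transcendence theorems for series attached to Sturmian words. The following statement allows any number of branches, unequal slopes of either sign, and overlapping images.

\begin{theorem}\label{th:alg}
Let $f$ be a piecewise contraction with branches $\varphi_i(x)=\lambda_ix+b_i$, where $0<|\lambda_i|<1$. If all the $\lambda_i$, $b_i$ and $s_i$ are algebraic, then the itinerary of every real number is eventually periodic. In particular, every $\omega$-limit set of $f$ is finite.
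\end{theorem}

\begin{corollary}\label{cor:alg}
If $\veca$, $\vecb$ and $\lambda$ are algebraic, then $f=f_{\veca,\vecb,\lambda}$ is asymptotically periodic, unless $f^p(a_j^-)=a_j$ for some $p\ge1$ and $1\le j\le k$.
\end{corollary}

Here $f^p(a_j^-)$ is a left limit. The map $x\mapsto(x+1)/2$ of $I$ shows that the exception is needed.

All the upper bounds come from one observation. If an orbit accumulates on $m$ singular points, the return map near these points has at most $2m$ branches at every scale. For each exceptional parameter, $m$ of the branches almost hit a singular point, and two parameters which are far apart at that scale cannot share such a branch. The parameters therefore fall into just two clusters, whose mean return times grow at least as fast as the denominators in the Farey tree.

Section~\ref{sec:preliminary} introduces return systems and an induction procedure in the spirit of Rauzy induction. In Section~\ref{sec:transversal} we carry out the argument just described. Section~\ref{sec:affine} shows that it applies when the slope varies. Theorems~\ref{th:main}, \ref{th:dim} and~\ref{th:shift} are proved in Section~\ref{sec:proof}, and the arithmetic results in Section~\ref{sec:alg}.

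\section{Preliminary results}\label{sec:preliminary}

\noindent
Let $f$ be a piecewise contraction. Its orbits are bounded. We call $x$ \textit{aperiodic} if its itinerary is not eventually periodic. If instead the itinerary eventually repeats a block $i_0\ldots i_{p-1}$, then the orbit converges to a \textit{limit cycle} $(z_j)_{j\in\Zz/p\Zz}$ with
\begin{equation}\label{eq:cycle}
z_j\in\overline{I_{i_j}},\qquad z_{j+1}=\varphi_{i_j}(z_j).
\end{equation}
If the orbit of $x$ stays at distance at least $\varepsilon$ from $S$, then every $x'$ with $|x'-x|<\varepsilon$ has the same itinerary as $x$. Applying this to two close points of one orbit, we get
\begin{equation}\label{eq:approach}
\liminf_{n\to\infty}\dist(f^n(x),S)=0\quad\text{for every aperiodic }x.
\end{equation}

A \textit{side} is a pair $e=(c,\pm)$ with $c\in S$, and $U_e(\eta)=\{c\pm y\colon0<y\le\eta\}$. We say that $f$ is \textit{regular} if its branches are strictly monotone, or if no composition of branches sends a point of $S$ into $S$. In both cases, given $n$, the points of $U_e(\eta)$ share their first $n$ symbols when $\eta$ is small. We write $\varphi_e^n$ for the corresponding composition of $n$ branches.

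\begin{defn}
A \textit{return system} consists of a finite set $V$ of vertices, a set $E\subset V\times\{+,-\}$ of edges, an interval $Y=[-\eta,\eta]$ and, for each edge $e$, a \textit{head} in $V$ and a contraction $\psi_e\colon Y\to Y$. The edge $(v,\pm)$ goes from $v$ to its head and has sign $\pm$. For a path $\gamma=e_0\ldots e_{p-1}$ we put
$$
\psi_\gamma=\psi_{e_{p-1}}\circ\cdots\circ\psi_{e_0},\qquad\xi_\gamma=\psi_\gamma(0).
$$
The path is \textit{singular} if $\xi_{e_0\ldots e_{i-1}}$ is non-zero and has the sign of $e_i$ for $0<i<p$. A \textit{connection} is a singular path $\gamma$, with $p\ge1$, such that $\xi_\gamma=0$. A \textit{trajectory} is an infinite path $(e_i)_{i\ge0}$ which is not eventually periodic, together with non-zero $y_i\in Y$ such that $y_i$ has the sign of $e_i$ and $y_{i+1}=\psi_{e_i}(y_i)$.
\end{defn}

\begin{lemma}\label{lem:return}
Let $f$ be regular and have an aperiodic point. For every large $L$, and then every small $\eta$, there is a return system with $V=S$ which has a trajectory and in which each edge $e=(c,\pm)$, with head $c'$, satisfies
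$$
\psi_e(y)=\varphi_e^{n(e)}(c+y)-c',\qquad n(e)\ge L,\qquad\psi_e(Y)\subset(-\eta,\eta).
$$
If the branches are strictly monotone, this system has no connection.
\end{lemma}

\begin{proof}
An aperiodic orbit has no repeated point, so we may choose one that avoids $S$. Let $\kappa^L\le1/4$ and let $\eta$ be so small that the first $L$ symbols are constant on each $U_e(\eta)$. The edges are the sides $e$ such that the orbit meets $U_e(\eta)$. There is at least one, by \eqref{eq:approach}.

For an edge $e=(c,\pm)$, let $n(e)\le\infty$ be the least $n\ge L$ such that $\dist(\varphi_e^n(c),S)\le\eta/2$. For $n\ge L$ the set $\varphi_e^n(U_e(\eta))$ lies within $\eta/4$ of $\varphi_e^n(c)$. By induction, $f^n=\varphi_e^n$ on $U_e(\eta)$ for all $n\le n(e)$, and \eqref{eq:approach} forces $n(e)<\infty$. Take as head a point $c'\in S$ within $\eta/2$ of $\varphi_e^{n(e)}(c)$. Then $|\psi_e|\le3\eta/4$ on $Y$. Following the orbit from a visit to some $U_e(\eta)$ gives a trajectory: the path is not eventually periodic because it determines the itinerary.

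Suppose that the branches are strictly monotone, and let $e=(c,\pm)$ be a side. Whenever $\varphi_e^n(c)\in S$, the map $\varphi_e^n$ sends $U_e(\eta)$ into $U_{e'}(\eta)$ for a side $e'$ of that point. If this happens for infinitely many $n$, some $e'$ occurs twice. For small $\eta$, an iterate of $f$ then maps $U_{e'}(\eta)$ into itself along a fixed block of symbols, so $U_e(\eta)$ contains no aperiodic point and $e$ is not an edge. Hence, if $L$ is large and $\eta$ small, every edge satisfies $\varphi_e^n(c)\notin S$ for all $n\ge L$. A singular path $\gamma$ beginning with $e$ is followed by all points of $U_e(\eta')$ for small $\eta'$. Therefore $\xi_\gamma=\varphi_e^n(c)-c'$ with $n\ge L$ and $c'\in S$, and this is not zero.
\end{proof}

A \textit{family} over a set $P$ assigns to each $t\in P$ a return system and a trajectory of it, with the graph and $Y$ independent of $t$. We write $\psi_{e,t}$ and $\xi_\gamma(t)$, and we put
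$$
Z(t)=\{e\in E\colon y_{i+1}\to0\text{ along some infinite set of $i$ with }e_i=e\}.
$$
Suppose that all $\psi_{e,t}$ are $\theta$-Lipschitz, with $0<\theta\le1/32$, and that $M>0$ bounds all $|\xi_e(t)|$. Since $|\psi_{e,t}(y)|\le M+\theta|y|$, for each $t$ we have
\begin{equation}\label{eq:2M}
|\xi_\gamma(t)|\le2M\ \text{ for every path }\gamma,\qquad|y_i|\le2M\ \text{ for all large }i.
\end{equation}

\begin{lemma}\label{lem:induce}
In this situation, let $F$ be a set of edges $e$ for which $\xi_e$ has constant sign on $P$ and $|\xi_e|\ge4\theta M$. Then there is an \emph{induced} family over $P$, with the same vertices and with edge set contained in $E$, such that:
\begin{enumerate}
\item[(a)] Each new edge $e$ has the head and the maps of an old path $\hat e$ which begins with $e$ and repeats no edge. New singular paths expand into old singular paths.
\item[(b)] $|\xi_{\hat e}(t)|\le\max_{e'\notin F}|\xi_{e'}(t)|+2\theta M$.
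\item[(c)] The new trajectory is obtained by cutting a tail of the old one into paths $\hat e$. The old set $Z(t)$ consists of the last edges of the paths $\hat e$ with $e$ in the new set $Z(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e\in F$ and $|y|\le2M$, then $\psi_{e,t}(y)$ has the sign of $\xi_e$ and modulus at least $2\theta M$. Call \textit{successor} of $e\in F$ the edge, if there is one, which leaves the head of $e$ with this sign. Starting from any edge $e$, append successors until the last edge lies outside $F$, and let $\hat e$ be the resulting path. If this never happens, delete $e$. Properties (a) and (b) follow from \eqref{eq:2M}.

In a trajectory, if $i$ is large and $e_i\in F$, then $e_{i+1}$ is the successor of $e_i$. As the path is not eventually periodic, $e_i\notin F$ for infinitely many $i$. Cutting after each such large $i$ gives a trajectory of the new system. The values $y_{i+1}$ skipped in this tail have modulus at least $2\theta M$, which proves (c).
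\end{proof}

When $P$ is a single point, we may take $F=\{e\colon|\xi_e|\ge4\theta M\}$. We call this the \textit{standard step}. It replaces the bound $M$ by $6\theta M$.

A family is \textit{full} if, for each $t$, every vertex is the head of an edge of $Z(t)$.

\begin{lemma}\label{lem:full}
Given a family over $P$ with $\theta\le1/32$, the set $P$ is a countable union of sets, each carrying a full family whose edges stand for paths of the given one.
\end{lemma}

\begin{proof}
Fix $t$ and let $V_0$ be the set of heads of $Z(t)$. There is $\varepsilon>0$ such that $|y_i|\ge\varepsilon$ at all late visits of the trajectory to $V\setminus V_0$. Apply standard steps until $2M<\varepsilon$. By \eqref{eq:2M}, a tail of the new trajectory stays in $V_0$. Delete the other vertices and the edges that touch them. The result is full by Lemma~\ref{lem:induce}(c). Only countably many graphs labelled by paths can arise, and we group the parameters accordingly.
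\end{proof}

Whenever we apply Lemma~\ref{lem:induce} repeatedly, the \textit{length} $\ell(e)$ of an edge is the number of edges of the starting system in the path for which it stands. Thus $\psi_e$ is $\theta^{\ell(e)}$-Lipschitz.

\section{Transversal families}\label{sec:transversal}

\begin{defn}
Let $K\ge1$. A family over $P\subset\Rr$ is \textit{$K$-transversal} if its maps are $\theta$-Lipschitz with $\theta=(16K)^{-2}$ and, for every non-empty path $\gamma$ and all $t,t'\in P$,
$$
K^{-1}|t-t'|\le|\xi_\gamma(t)-\xi_\gamma(t')|\le K|t-t'|.
$$
\end{defn}

Both fullness and transversality pass to subsets of $P$ and to induced families. The aim of this section is the following estimate.

\begin{proposition}\label{pr:size}
Let $P\subset\Rr$ carry a full $K$-transversal family, and let $\diam P\le\exp(-2)$.
\begin{enumerate}
\item[(i)] For each $x\ge2$, $P$ is covered by at most $x^2$ sets of diameter at most $\exp(-x)$.
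\item[(ii)] $\mathcal{H}_g(P)=0$ for every admissible divergent $g$.
\end{enumerate}
\end{proposition}

Let $m=\#V$. For a set $A$ of edges, put $\bar\ell(A)=\frac1m\sum_{e\in A}\ell(e)$.

\begin{lemma}\label{lem:split}
Suppose that $D=\diam P>0$. After finitely many applications of Lemma~\ref{lem:induce}, there are partitions $E=A_0\sqcup A_1$ and $P=P_0\sqcup P_1$ into non-empty sets such that, for $i=0,1$, each vertex is the head of exactly one edge of $A_i$, $Z(t)=A_i$ for all $t\in P_i$, and
$$
\diam P_i\le D\exp(-\bar\ell(A_i)).
$$
\end{lemma}

\begin{proof}
Let $M$ bound all $|\xi_e(t)|$. If $M>8KD$, each $\xi_e$ varies by less than $M/8$ on $P$. Lemma~\ref{lem:induce} then applies to $F=\{e\colon\sup_P|\xi_e|>M/4\}$ and replaces $M$ by $M/2$. So we may assume that $M\le8KD$.

If $e\in Z(t)$, then $|\xi_e(t)|\le2M\theta^{\ell(e)}$ by \eqref{eq:2M}. Hence $e\in Z(t)\cap Z(t')$ implies
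\begin{equation}\label{eq:close}
|t-t'|\le4KM\theta^{\ell(e)}\le32K^2\theta^{\ell(e)}D\le8^{-\ell(e)}D.
\end{equation}
Choose $t_0,t_1\in P$ with $|t_0-t_1|>D/2$ and put $A_i=Z(t_i)$. By \eqref{eq:close}, no set $Z(t)$ meets both $A_0$ and $A_1$. In particular $A_0$ and $A_1$ are disjoint. By fullness, each $Z(t)$ contains an edge into every vertex, while there are at most $2m$ edges in all. So $A_0$ and $A_1$ partition $E$, each has exactly one edge into every vertex, and each $Z(t)$ equals one of them. The bound on the diameter is \eqref{eq:close} for the longest edge of $A_i$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $P_i$ has more than one point. Restrict the family obtained in Lemma~\ref{lem:split} to $P_i$ and apply that lemma again, getting sets of edges $B_0,B_1$. Then
$$
\min\{\bar\ell(B_0),\bar\ell(B_1)\}\ge\bar\ell(A_i),\qquad
\bar\ell(B_0)+\bar\ell(B_1)\ge\bar\ell(A_0)+\bar\ell(A_1)+\bar\ell(A_i).
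$$
\end{lemma}

\begin{proof}
Regard the $2m$ new edges as paths of old edges, and let $e_v$ be the edge of $A_i$ with head $v$. Every new edge lies in the new $Z(t)$ for some $t\in P_i$. By Lemma~\ref{lem:induce}(c), both new edges with head $v$ therefore end with $e_v$. This gives the first inequality.

Each old edge is the first edge of exactly one new edge. So, of the two new edges with head $v$, at least one does not begin with $e_v$, and contains $e_v$ in addition to its first edge. Adding up the lengths gives the second inequality.
\end{proof}

We now iterate the splitting. The finite words $\sigma$ in the letters $0,1$ are the \textit{nodes} of a binary tree.

\begin{lemma}\label{lem:tree}
There are sets $P_\sigma$ and real numbers $1\le\alpha_\sigma\le\beta_\sigma$, with sum $n_\sigma$, such that $P_\emptyset=P$, $\alpha_\emptyset=\beta_\emptyset=1$, $P_\sigma=P_{\sigma0}\cup P_{\sigma1}$, $\diam P_\sigma\le\exp(-n_\sigma)$, and
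\begin{equation}\label{eq:tree}
n_{\sigma0}=n_\sigma+\alpha_\sigma,\quad\alpha_{\sigma0}\ge\alpha_\sigma,\qquad
n_{\sigma1}=n_\sigma+\beta_\sigma,\quad\alpha_{\sigma1}\ge\beta_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
We maintain the following property, which is clear at the root: if $P_\sigma$ has more than one point, it is split by Lemma~\ref{lem:split}, with the two parts numbered so that $\bar\ell(A_0)\ge\alpha_\sigma$ and $\bar\ell(A_1)\ge\beta_\sigma$. The bounds on the diameters of $P_{\sigma0}$ and $P_{\sigma1}$ then follow.

If $P_{\sigma0}$ has more than one point, Lemma~\ref{lem:growth} lets us choose $x_j\in[\alpha_\sigma,\bar\ell(B_j)]$ with $x_0+x_1=n_\sigma+\alpha_\sigma$. Renumber so that $x_0\le x_1$ and put $(\alpha_{\sigma0},\beta_{\sigma0})=(x_0,x_1)$. The node $\sigma1$ is treated in the same way, with $\beta_\sigma$ in place of $\alpha_\sigma$. A set with at most one point is split into itself and the empty set, and such sets receive any labels satisfying \eqref{eq:tree}.
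\end{proof}

Define the \textit{mass} $\mu_\sigma=1/(\alpha_\sigma\beta_\sigma)$, the analogue of the length of a Farey interval. Dropping the index $\sigma$, we have by \eqref{eq:tree}
\begin{equation}\label{eq:mass}
\mu_{\sigma0}\le\frac1{\alpha n},\qquad\mu_{\sigma1}\le\frac1{\beta n},\qquad\frac1{\alpha n}+\frac1{\beta n}=\mu.
\end{equation}
More precisely, $(\alpha_{\sigma0},\beta_{\sigma0})=(\alpha+u,n-u)$ with $0\le u\le\beta/2$, so that $\alpha_{\sigma0}\beta_{\sigma0}-\alpha n=u(\beta-u)\ge un/4$. Hence
\begin{equation}\label{eq:defect}
d_\sigma:=\mu_\sigma-\mu_{\sigma0}-\mu_{\sigma1}\ge\frac1{4n_\sigma}\left(\frac1{\alpha_\sigma}-\frac1{\alpha_{\sigma0}}\right)\ge0.
\end{equation}

Fix an admissible divergent $g$ and put $G(x)=\int_1^x du/(u\,g(u^2))$, which tends to infinity with $x$. A node is \textit{$\varepsilon$-cheap} if $g(n_\sigma)/n_\sigma^2\le\varepsilon\mu_\sigma$. In a \textit{subtree}, each node is either a leaf or an inner node with both children present.

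\begin{lemma}\label{lem:cheap}
If no inner node of a finite subtree with root $\rho$ is $\varepsilon$-cheap, then
$$
\sum_{\sigma\text{ leaf}}\mu_\sigma\,(G(n_\sigma)-G(n_\rho))\le72\mu_\rho/\varepsilon.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, replacing a node by its children increases the sum by at most $2/(n^2g(n^2))$. So it suffices to prove
\begin{equation}\label{eq:inner}
\sum_{\tau\text{ inner}}\frac{\varepsilon}{n_\tau^2\,g(n_\tau^2)}\le36\mu_\rho.
\end{equation}
Again by \eqref{eq:mass},
$$
\frac{\mu_{\sigma0}}{n_{\sigma0}}+\frac{\mu_{\sigma1}}{n_{\sigma1}}\le\frac\mu n-\frac1{n^2(n+\alpha)}-\frac1{n^2(n+\beta)}\le\frac\mu n-\frac1{n^3}.
$$
Hence $\sum_{\tau\text{ inner}}n_\tau^{-3}\le\mu_\rho$, and the nodes with $g(n_\tau^2)>\varepsilon n_\tau/4$ contribute at most $4\mu_\rho$ to \eqref{eq:inner}.

Let $\tau$ be any other inner node and $r=n_\tau$. Consider the chain $\sigma_0=\tau1$, $\sigma_{i+1}=\sigma_i0$, which ends at a leaf $\sigma_s$, and put $w_\tau=\sum_{i<s}d_{\sigma_i}+\mu_{\sigma_s}$. The chains of distinct nodes $\tau$ are disjoint, so $\sum_\tau w_\tau\le\mu_\rho$.

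We have $\alpha_{\sigma_0}\le r$. Let $j\le s$ be the last index with $\alpha_{\sigma_j}\le2r$. The nodes $\tau,\sigma_0,\ldots,\sigma_{j-1}$ are not $\varepsilon$-cheap, so each satisfies $n<\alpha g(n)/\varepsilon\le2rg(n)/\varepsilon$. If one of them has $n\le r^2$, then its children have $n<4rg(r^2)/\varepsilon\le r^2$, because $n$ at most doubles at each step. By induction, $n_{\sigma_j}<4rg(r^2)/\varepsilon$. Now use \eqref{eq:defect} and $\mu\ge1/(\alpha n)$, with the convention $\alpha_{\sigma_{s+1}}=\infty$:
$$
w_\tau\ge\frac1{4n_{\sigma_j}}\left(\frac1{\alpha_{\sigma_0}}-\frac1{\alpha_{\sigma_{j+1}}}\right)\ge\frac1{8r\,n_{\sigma_j}}\ge\frac{\varepsilon}{32r^2g(r^2)}.
$$
So these nodes contribute at most $32\mu_\rho$ to \eqref{eq:inner}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:size}}
(i) Along each branch of the tree, stop at the first node with $n_\sigma\ge x$. There $n_\sigma<2x$, so $\mu_\sigma\ge4/n_\sigma^2>x^{-2}$. The masses of these nodes add up to at most $1$, and the sets $P_\sigma$ cover $P$.

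(ii) Given a node $\rho$ and $\varepsilon>0$, descend from $\rho$ and stop at the first node which is $\varepsilon$-cheap or satisfies $G(n_\sigma)-G(n_\rho)\ge288/\varepsilon$. This gives a finite subtree. Its $\varepsilon$-cheap leaves satisfy $\sum h_g(\diam P_\sigma)\le\varepsilon\mu_\rho$. Call the other leaves \textit{survivors}. They are strict descendants of $\rho$, and their total mass is at most $\mu_\rho/4$ by Lemma~\ref{lem:cheap}. The parent of a survivor is not $\varepsilon$-cheap, so it has $g(n)>\varepsilon$, and $G$ grows by at most $1/\varepsilon$ in the last step. Thus survivors satisfy $G(n_\sigma)\le G(n_\rho)+289/\varepsilon$.

Run this procedure from the root with $\varepsilon$, then from each survivor with $2\varepsilon$, then from each new survivor with $4\varepsilon$, and so on. Survivors of every round satisfy $G(n_\sigma)\le G(2)+578/\varepsilon$. Only finitely many nodes do so, hence the process ends. The cheap leaves of all rounds then give a cover of $P$ with
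$$
\sum h_g(\diam P_\sigma)\le\sum_{j\ge0}2^j\varepsilon\,4^{-j}=2\varepsilon.
$$
As $\varepsilon$ is arbitrary, $\mathcal{H}_g(P)=0$.\qed

\section{Piecewise $\lambda$-affine maps}\label{sec:affine}

\noindent
Let $t=(\veca,\vecb,\lambda)$. We view $f_t=f_{\veca,\vecb,\lambda}$ as a piecewise contraction by extending its first and last branches to the rest of $\Rr$. Its branches have the form $x\mapsto\lambda x+b_j-p$ with $p\in\Zz$. Its singular points are $a_1,\ldots,a_{k-1}$ and those numbers $(p-b_j)/\lambda$, $p\in\Zz$, which lie in $(a_{j-1},a_j)$.

Let $\mathfrak{A}$ be the set of $t$ such that $f_t$ has an aperiodic point. Let $\mathfrak{L}$ be the set of $t$ such that $f_t^p(a_j^-)=a_j$ for some $p\ge1$ and $1\le j\le k$.

\begin{lemma}\label{lem:left}
We have $\mathfrak{E}^{(k)}\subset\mathfrak{A}\cup\mathfrak{L}$. Moreover, $\dim_H\mathfrak{L}\le2k-1$ and, for each $(\veca,\vecb)$, only countably many $\lambda$ satisfy $(\veca,\vecb,\lambda)\in\mathfrak{L}$.
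\end{lemma}

\begin{proof}
The map $f_t$ has at most $k$ periodic orbits in $I$ \cite[Corollary 3]{GN22}. So, if $t\in\mathfrak{E}^{(k)}\setminus\mathfrak{A}$, some orbit in $I$ has a limit cycle \eqref{eq:cycle} which is not a periodic orbit in $I$. Then some $z_j$ is the right endpoint of $I_{i_j}\cap I$. The branches are increasing, so the orbit approaches every point $z$ of the cycle from the left, and $f_t^p(z^-)=z$. If $z_j\notin\{a_1,\ldots,a_k\}$, then $z_{j+1}=1=a_k$. Hence $t\in\mathfrak{L}$.

Each $t\in\mathfrak{L}$ satisfies one of countably many equations
$$
a_j\lambda^p+\delta_{p-1}\lambda^{p-1}+\cdots+\delta_0=a_j,\qquad\delta_i\in\{b_1,\ldots,b_k\}+\Zz.
$$
The leading coefficient $a_j$ is positive, which gives the other two claims.
\end{proof}

We call a set of parameters \textit{$K$-steep} if any two of its points satisfy
$$
\|(\veca,\vecb)-(\veca',\vecb')\|\le K^{-2}|\lambda-\lambda'|.
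$$

\begin{lemma}\label{lem:steep}
The set $\mathfrak{A}$ is a countable union of sets $P$ of diameter at most $\exp(-2)$ with the following property. For some $K\ge1$, the slopes of any $K$-steep subset of $P$ form a set which carries a full $K$-transversal family.
\end{lemma}

\begin{proof}
Fix $t_0\in\mathfrak{A}$ and apply Lemma~\ref{lem:return} with $L\ge2$ and a rational $\eta<s_1/2$, where $s_1=\min S>0$. Each branch and each singular point is given by one of the formulas above. These formulas define $\psi_{e,t}(y)$ as a smooth function of $t$ near $t_0$.

Let $e=(c,\pm)$ have head $c'$, and put $n=n(e)$ and $x_i=\varphi_e^i(c)$. The $x_i$ are limits of points of $I$, so they lie in $[0,1]$. At $t_0$,
\begin{equation}\label{eq:derivative}
\partial_\lambda\psi_{e,t}(y)=\sum_{i=1}^n\lambda^{i-1}x_{n-i}+\lambda^n\partial_\lambda c-\partial_\lambda c'+n\lambda^{n-1}y,
\end{equation}
where $\partial_\lambda c$ and $\partial_\lambda c'$ belong to $[-1/\lambda,0]$. One of $x_{n-1},x_{n-2}$ is at least $s_1/4$. Otherwise both are moved by the first branch, so $|x_n-x_{n-1}|<s_1/4$ and $x_n<s_1/2$, contrary to $|x_n-c'|<\eta$. Hence, on $Y$,
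$$
\partial_\lambda\psi_{e,t}(y)\ge\lambda s_1/4-(n+1)\lambda^{n-1}.
$$
Also, summing geometric series shows that the gradient $\nabla_t\psi_{e,t}(y)$ at $t_0$ is bounded independently of $L$, $\eta$, $e$ and $y\in Y$.

We may therefore choose $K\in\Nn$, then $L$ and $\eta$, and then a ball $B\ni t_0$ with rational centre and radius and diameter at most $\exp(-2)$, so that for all $t\in B$, $y\in Y$ and $e\in E$,
$$
\psi_{e,t}(y)\in Y,\quad\lambda^{n(e)}\le(16K)^{-2},\quad\partial_\lambda\psi_{e,t}(y)\ge\frac3K,\quad\|\nabla_t\psi_{e,t}(y)\|\le\frac K4.
$$
Since $\nabla\xi_{\gamma e}=(\nabla_t\psi_{e,t})(\xi_\gamma)+\lambda^{n(e)}\nabla\xi_\gamma$, induction gives $\|\nabla\xi_\gamma\|\le K/2$ and $\partial_\lambda\xi_\gamma\ge2/K$ on $B$ for every non-empty path. So two points of a $K$-steep subset of $B$ satisfy
$$
K^{-1}|\lambda-\lambda'|\le|\xi_\gamma(t)-\xi_\gamma(t')|\le K|\lambda-\lambda'|.
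$$
There are countably many choices for the graph, the formulas, $K$, $\eta$ and $B$. The points $t_0\in\mathfrak{A}$ with the same data form a set carrying a family, and we apply Lemma~\ref{lem:full} to it.
\end{proof}

\begin{remark}
The positivity of the sum in \eqref{eq:derivative} replaces both the independence hypothesis and the \L{}ojasiewicz-type inequality used in \cite{GN22}. It can fail for $\lambda<0$, and we make no claim about families in which a negative slope varies.
\end{remark}

\section{Proof of Theorems~\ref{th:main}, \ref{th:dim} and~\ref{th:shift}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}
A set of parameters with fixed $(\veca,\vecb)$ is $K$-steep for every $K$. So part (i) follows from Lemmas~\ref{lem:left} and~\ref{lem:steep} and Proposition~\ref{pr:size}(ii).

For part (ii), let $0<\rho<1$ be irrational and
$$
H(\lambda,\rho)=(1-\lambda)^2\sum_{j\ge1}\lceil j\rho\rceil\lambda^{j-1},
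$$
so that $1-\lambda<H(\lambda,\rho)<\min\{1,\rho+1-\lambda\}$. We use the following known fact \cite[Theorems 5.5 and 8.2, Remark 8.4]{JO19}, see also \cite{LN18}: the map $x\mapsto\lambda x+H(\lambda,\rho)\pmod1$ has rotation number $\rho$, and the $\omega$-limit set of each of its orbits is a Cantor set.

If $k=1$, let $0<b_1<1$ and put $J=[1-b_1,1-b_1/2]$ and $b(\lambda)=b_1$. If $k\ge2$, consider the open set given by
$$
0<b_2<b_1<a_1,\qquad b_1-b_2<a_2-a_1,
$$
and put $J=[1-b_1/a_1,1-b_2/a_1]$. For $\lambda$ in the interior of $J$, the interval $[\lambda a_1+b_2,\lambda a_1+b_1)$ contains $a_1$, lies in $(0,a_2)$ and is invariant. Rescaling it to $I$ turns $f_{\veca,\vecb,\lambda}$ into $x\mapsto\lambda x+b(\lambda)\pmod1$, where
$$
b(\lambda)=1+\frac{\lambda(\lambda a_1+b_2-a_1)}{b_1-b_2}.
$$
This function equals $1-\lambda$ at the left end of $J$ and $1$ at the right end.

In both cases, for each irrational $\rho\in(0,b_1/2)$ the function $H(\cdot,\rho)-b$ changes sign on $J$. Let $\lambda(\rho)$ be one of its zeros. Then $\lambda(\rho)\in\mathfrak{E}^{(k)}_{\veca,\vecb}$. Let $Q$ be the least denominator of a fraction between $\rho$ and $\rho'>\rho$. We have $H(\lambda,\rho')-H(\lambda,\rho)\ge(1-\lambda)^2\lambda^{Q-1}$, and the functions $H(\cdot,\rho)-b$ are uniformly Lipschitz on $J$. So there is $C\ge1$, depending only on $(\veca,\vecb)$, with
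\begin{equation}\label{eq:separation}
|\lambda(\rho)-\lambda(\rho')|\ge\exp(-CQ).
\end{equation}

Let $g$ be convergent and $R>0$. By the Borel--Cantelli lemma, there are $q_0$ and a compact set $\mathcal{C}\subset(0,b_1/2)$ of irrationals, of measure at least $b_1/4$, such that
$$
\left|\rho-\frac pq\right|\ge\frac R{q^2g(q)}\qquad\text{for all }\rho\in\mathcal{C},\ p\in\Zz,\ q\ge q_0.
$$
Two points $\rho<\rho'$ of $\mathcal{C}$ lie between Farey neighbours whose denominators $q_1\le q_2$ add up to $Q$. These neighbours are at distance $1/(q_1q_2)\le2/Q$. If $|\lambda(\rho)-\lambda(\rho')|$ is small enough, then $Q$ is large by \eqref{eq:separation}, and so $q_1\ge q_0$ by compactness of $\mathcal{C}$. In that case $1/(q_1q_2)\ge R/(q_1^2g(Q))$, that is, $q_1\ge Rq_2/g(Q)$. Therefore
$$
\rho'-\rho\le\frac1{q_1q_2}\le\frac{4g(Q)}{RQ^2}\le\frac{4C^2}R\,h_g(|\lambda(\rho)-\lambda(\rho')|).
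$$
Pulling back fine covers of $\lambda(\mathcal{C})$ to covers of $\mathcal{C}$, we get $\mathcal{H}_g(\mathfrak{E}^{(k)}_{\veca,\vecb})\ge Rb_1/(16C^2)$. Since $R$ is arbitrary, part (ii) follows.\qed

\subsection{Proof of Theorem~\ref{th:dim}}
By Theorem~\ref{th:main}(ii), the projection of $\mathfrak{E}^{(k)}$ to the coordinates $(\veca,\vecb)$ contains a non-empty open subset of $\Rr^{2k-1}$. This gives the lower bound.

For the upper bound, by Lemma~\ref{lem:left} it is enough to treat a set $P$ from Lemma~\ref{lem:steep}. Let $0<\delta<\exp(-2)$ and cover the projection of $P$ by $O(\delta^{1-2k})$ cubes of diameter $K^{-2}\delta$. Above each cube, choose a maximal subset of $P$ whose slopes are pairwise more than $\delta$ apart. This subset is $K$-steep, so it has at most $|\log\delta|^2$ points by Proposition~\ref{pr:size}(i). Hence $P$ is covered by $O(\delta^{1-2k}|\log\delta|^2)$ balls of radius $2\delta$, and $\dim_HP\le2k-1$.\qed

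\subsection{Proof of Theorem~\ref{th:shift}}
If $\varphi$ is a composition of branches, the equation $\varphi(s_i+\delta)=s_j+\delta$ has a single solution. As in \cite{G22}, we discard these countably many values of $\delta$. The remaining maps $f_\delta$ are regular.

Suppose that such a map has no aperiodic point. Its limit cycles avoid the singular set, so they are periodic orbits. For each side $e=(c,\pm)$, the orbit of $\varphi_e^1(c)$ and its limit cycle avoid the singular set. Hence, for small $\eta$, all points of $U_e(\eta)$ have the same limit cycle, and only finitely many periodic orbits come within $\eta$ of the singular set. The points of the other periodic orbits lie in a bounded set and are pairwise at least $\eta$ apart, since two closer ones would share their itinerary. So $f_\delta$ is asymptotically periodic.

If $f_\delta$ has an aperiodic point, apply Lemma~\ref{lem:return} with $\kappa^L\le32^{-2}$ and rational $\eta$. Group the values of $\delta$ according to $\eta$, the graph and the compositions $\varphi_e^{n(e)}$. On each of these countably many sets we obtain a family with
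$$
\xi_\gamma(\delta)=\varphi(s_i+\delta)-s_j-\delta,
$$
where $\varphi$ is $\kappa^L$-Lipschitz. This family is $2$-transversal. After cutting the set into pieces of small diameter, we conclude by Lemma~\ref{lem:full} and Proposition~\ref{pr:size}(ii).\qed

\section{Proof of Theorem~\ref{th:alg} and Corollary~\ref{cor:alg}}\label{sec:alg}

\noindent
Let $\Kk\subset\Rr$ be a number field and $\Sigma$ a finite set of places containing the archimedean ones. Normalize the absolute values $|\cdot|_w$ so that the product formula holds and the place $w_0$ of the inclusion $\Kk\subset\Rr$ gives the usual absolute value. We need the Subspace Theorem of Schmidt and Schlickewei and its consequence for unit equations \cite[Chapter 7]{BG06}.

\begin{theorem}\label{th:subspace}
\textup{(i)} For each $w\in\Sigma$, let $L_{w,1},\ldots,L_{w,r}$ be independent linear forms in $r$ variables over $\Kk$, and let $\varepsilon>0$. The non-zero vectors $x$ of $\Sigma$-integers with
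$$
\prod_{w\in\Sigma}\prod_{i=1}^r|L_{w,i}(x)|_w\le\Big(\prod_{w\in\Sigma}\max_i|x_i|_w\Big)^{-\varepsilon}
$$
lie in finitely many proper subspaces of $\Kk^r$, provided that $r\ge2$.

\textup{(ii)} For $c_1,\ldots,c_r\in\Kk^\times$, the equation $c_1u_1+\cdots+c_ru_r=1$ has finitely many solutions in $\Sigma$-units with no vanishing subsum.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:alg}}
Suppose that $f$ has an aperiodic point. Lemma~\ref{lem:return} gives a return system $\Gamma_0$ with $m$ vertices and $\eta\le1$, which has a trajectory and no connection. Its maps are $\psi_e(y)=z_ey+\xi_e$, with algebraic coefficients and $0<|z_e|\le\theta=1/32$. Choose $\Kk$ and $\Sigma$ so that the $z_e$ are $\Sigma$-units and the $\xi_e$ are $\Sigma$-integers. For a path $\gamma$ of length $\ell$, with slope $z_\gamma$, the numbers $z_\gamma^{\pm1}$ and $\xi_\gamma$ are $\Sigma$-integers of size $\exp(O(\ell))$ at every place of $\Sigma$.

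Starting with $M_0=1$, let $T_n$ be the least length of an edge of $\Gamma_n$, and obtain $\Gamma_{n+1}$ from $\Gamma_n$ by the standard step with Lipschitz constant $\theta^{T_n}$. The new bound is
$$
M_{n+1}=6\theta^{T_n}M_n\le\exp(-T_n)M_n.
$$
By Lemma~\ref{lem:induce}(a), no $\Gamma_n$ has a connection, $T_n$ is non-decreasing and $T_n\le(2m)^n$. Every edge of $\Gamma_n$ has $0<|\xi_e|\le M_n$, and $\Gamma_0$ has finitely many paths of each length, so $T_n\to\infty$. Since $T_n(4m)^{-n}\to0$, there are infinitely many $n$ such that
\begin{equation}\label{eq:good}
T_{n+j}\le(4m)^jT_n\qquad\text{for all }j\ge0.
\end{equation}
Fix a non-principal ultrafilter on the set of these $n$. Limits and the words ``almost all'' refer to it.

Write a shortest edge of $\Gamma_{n+j}$ as a path $\gamma_j$ of $\Gamma_n$. This path is singular. By \eqref{eq:good}, it has at most $(4m)^j$ edges, each of length at most $(4m)^jT_n$. Moreover,
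\begin{equation}\label{eq:small}
0<|\xi_{\gamma_j}|\le\exp(-jT_n).
\end{equation}
There are finitely many possibilities for the graph of $\Gamma_n$ and, for each $j$, for the word $\gamma_j$. So each of these takes one value for almost all $n$, and from now on $\gamma_j$ denotes that value. Let $E_0$ be the set of edges which occur in some $\gamma_j$. They have length $O(T_n)$ in $\Gamma_n$ for almost all $n$.

Sequences in $\Kk$, identified when they agree for almost all $n$, form an ordered field containing $\Kk$. For $e\in E_0$, we now let $z_e$ and $\xi_e$ denote the sequences of coefficients of $\psi_e$ in $\Gamma_n$. Let $\mathcal{O}$ be the $\Kk$-algebra generated by the $z_e^{\pm1}$ and $\xi_e$. If $x=(x_n)\in\mathcal{O}$, a fixed non-zero multiple of $x_n$ is a $\Sigma$-integer of size $\exp(O(T_n))$ for almost all $n$. By the product formula,
$$
\val_w(x)=-\lim_n\frac{\log|x_n|_w}{T_n}\qquad(w\in\Sigma)
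$$
is finite for $x\ne0$. It is a valuation, trivial on $\Kk$, and $\sum_w\val_w(z_e)=0$. Put $\val=\val_{w_0}$. We have $\val(z_e)\ge1$. If $\val(x'-x)>\val(x)$, then $x$ and $x'$ have the same sign.

The group generated by the $z_e$, taken modulo constants, is torsion-free, because a sequence with finitely many values is almost constant. Let $X_1,\ldots,X_d$ be elements of the group which represent a basis. The products $X^\nu$, $\nu\in\Zz^d$, are linearly independent over $\Kk$. Indeed, a shortest relation would have no vanishing subsum for almost all $n$, and Theorem~\ref{th:subspace}(ii) would make the ratio of two of its terms constant.

Let $\mathcal{R}=\Kk[X_1^{\pm1},\ldots,X_d^{\pm1}]$, let $\zeta_1,\ldots,\zeta_r$ be a maximal $\mathcal{R}$-linearly independent subfamily of $(\xi_e)_{e\in E_0}$, and let $\mathcal{M}=\bigoplus_i\mathcal{R}\zeta_i$. The \textit{monomials} $X^\nu\zeta_i$ form a basis of $\mathcal{M}$ over $\Kk$. The next lemma bounds the cancellation between monomials. It plays the part of a lifting theorem in Mahler's method, cf.\ \cite{AF23}. The device of multiplying one small form by many units is taken from Corvaja and Zannier \cite{CZ02}.

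\begin{lemma}\label{lem:cancel}
Put $C_0=-\sum_{i=1}^r\sum_{w\in\Sigma}\val_w(\zeta_i)$. Every monomial $\mathfrak{m}$ which occurs in an element $y\in\mathcal{M}$ satisfies $\val(\mathfrak{m})\ge\val(y)-C_0$.
\end{lemma}

\begin{proof}
Order $\Zz^d$ by the value of $\val(X^\nu)$, breaking ties lexicographically. This order is invariant under translation. It suffices to treat $\mathfrak{m}=X^{\nu_0}\zeta_i$, where $\nu_0$ is the least exponent with which $\zeta_i$ occurs in $y$.

Let $\Delta$ be a large cube in $\Zz^d$, and let $x$ be the vector of all monomials with exponent in $\Delta$. Let $\Delta'$ be the set of $\nu$ such that $X^\nu y$ involves only these monomials. Then $\#\Delta'/\#\Delta\to1$ as the cube grows. At the places $w\ne w_0$, take the coordinates as linear forms. At $w_0$ do the same, except that for $\nu\in\Delta'$ the coordinate $X^\nu\mathfrak{m}$ is replaced by the form whose value at $x$ is $X^\nu y$. By the choice of $\nu_0$ this change is triangular, so the forms are independent. Since $\sum_w\val_w(X^\nu)=0$, summing over all places and all forms gives
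$$
\Lambda:=\sum_{w}\sum_l\val_w(L_{w,l}(x))=\#\Delta'\,(\val(y)-\val(\mathfrak{m}))-\#\Delta\,C_0.
$$

Suppose that $\Lambda>0$. For almost all $n$, the double product in Theorem~\ref{th:subspace}(i) at the vector $x_n$ is at most $\exp(-\Lambda T_n/2)$, while the entries of $x_n$ are $\Sigma$-integers of size $\exp(O(T_n))$. So almost all $x_n$ lie in a single proper subspace. This contradicts the independence of the monomials. Hence $\Lambda\le0$, and the lemma follows on letting the cube grow.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\mathcal{Y}\subset\mathcal{O}$ be the set of elements $y=\psi_\gamma^{-1}(0)$ such that $\gamma$ is a path with edges in $E_0$ and $\val(y)\ge0$. Then $\mathcal{Y}$ is finite.
\end{lemma}

\begin{proof}
Choose a non-zero $\Pi\in\mathcal{R}$ with $\Pi\xi_e\in\mathcal{M}$ for all $e\in E_0$. If $\gamma=e_1\ldots e_p$, then
$$
\Pi y=-\sum_{i=1}^p\frac{\Pi\xi_{e_i}}{z_{e_1}\cdots z_{e_i}}.
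$$
The monomials of the $i$-th term have valuation at most $C_1-i$, where $C_1$ does not depend on $\gamma$. If $\val(y)\ge0$, Lemma~\ref{lem:cancel} shows that all monomials of $\Pi y$ have valuation at least $C_2=\val(\Pi)-C_0$. So $\Pi y$ is obtained from the terms with $i\le C_1-C_2$ by dropping the monomials of valuation less than $C_2$. This leaves finitely many possibilities.
\end{proof}

We can now reach a contradiction. Fix an integer $q>2m\,\#\mathcal{Y}$. Write $\gamma_j=e_0\ldots e_{p-1}$ and, for $1\le i\le p$, put
$$
u_i=\xi_{e_0\ldots e_{i-1}},\qquad y_i=\psi_{e_i\ldots e_{p-1}}^{-1}(0)=u_i-\frac{u_p}{z_{e_i}\cdots z_{e_{p-1}}}.
$$
Then $\val(u_i)\ge0$, $y_{i+1}=\psi_{e_i}(y_i)$ and $y_p=0$. By \eqref{eq:small}, $j\le\val(u_p)<\infty$. So a given path equals $\gamma_j$ for only finitely many $j$, and $p\to\infty$ with $j$.

Take $j$ so large that $p>q$ and, for $p-q\le i<p$, the number $\val(u_i-y_i)$ is positive and exceeds the valuation of every non-zero element of $\mathcal{Y}$. For these $i$ we have $y_i\in\mathcal{Y}$. Moreover, if $y_i\ne0$, then $y_i$ has the sign of $u_i$, which is the sign of $e_i$ because $\gamma_j$ is singular.

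If one of these $y_i$ vanishes, take the largest such $i<p$. Then $e_i\ldots e_{p-1}$ is a connection of $\Gamma_n$ for almost all $n$, which is impossible. If none vanishes, each pair $(e_i,y_i)$ in this range determines the next one. By the choice of $q$, two of the pairs coincide, say for $i<i'<p$. It follows that $y_{i+p-i'}=y_p=0$, again a contradiction. Hence $f$ has no aperiodic point.\qed

\subsection{Proof of Corollary~\ref{cor:alg}}
The branches and the singular points of $f_{\veca,\vecb,\lambda}$, listed in Section~\ref{sec:affine}, are algebraic. By Theorem~\ref{th:alg}, $(\veca,\vecb,\lambda)\notin\mathfrak{A}$, and Lemma~\ref{lem:left} gives the result.\qed

\end{document}
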